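\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage[square]{natbib}

\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\mn}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\sub}{\sqsubseteq^{*}}
\newcommand{\cl}{\mn{cl}}
\newcommand{\Tr}{\mn{Tr}}
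\newcommand{\Nom}{\mn{Nom}}
\newcommand{\lev}{\mn{lev}}
\newcommand{\ptime}{\textsc{PTime}\xspace}
\newcommand{\np}{\textsc{NP}\xspace}
\newcommand{\conp}{\textsc{coNP}\xspace}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\nexptime}{\textsc{NExpTime}\xspace}
\newcommand{\conexptime}{\textsc{coNExpTime}\xspace}

\title{The Data Complexity of Temporal Conjunctive Queries\\ with Rigid Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entailment of temporal conjunctive queries over sequences of ABoxes, with respect to a description logic ontology in which some roles are rigid, that is, constant over time. For expressive logics such as \dl{SHQ}, Baader, Borgwardt and Lippmann placed the data complexity of this problem between \conp and \exptime and left the gap open. We show that both ends occur. For the logics between \dl{ALC} and one of \dl{SHIQ}, \dl{SHOQ} and \dl{SHOI}, the problem is \exptime-complete if the logic has both transitive roles and role inclusions, and \conp-complete otherwise. The \exptime lower bound needs only a fixed Horn ontology and an instance query. When nominals, inverse roles and counting are all available, the problem is \conexptime-hard, and \conexptime-complete for queries without variables.
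\end{abstract}

\section{Introduction}

Temporal conjunctive queries (TCQs) are one of the main languages for querying temporal data through an ontology \citep{survey}. They were introduced by \citet{BBL13,BBL15a} and combine conjunctive queries (CQs) with the operators of linear temporal logic (LTL). The data is a sequence of ABoxes, one per timepoint, and the ontology is written in an ordinary description logic (DL) and holds at all times. Different timepoints are linked by \emph{rigid} names, whose interpretation may not change: a patient's temperature varies, for instance, but their biological parents do not.

A basic question is how much rigid \emph{roles} cost in data complexity, where the ontology and the query are fixed. Without time, CQ entailment is \conp-complete for all DLs from \dl{ALC} to \dl{SHIQ} \citep{Schaerf93,GLHS08}. For TCQs with rigid roles, \citet{BBL13} obtained only an \exptime upper bound for \dl{ALC}. The same gap between \conp and \exptime was left open for \dl{SHQ} \citep{BBL15a}, and then for \dl{SHIQ}, \dl{SHOQ} and \dl{SHOI} \citep{BBL15b}.

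The closest earlier work is that of \citet{Thost17}, with full and revised proofs given by \citet{BT20}. They prove membership in \conp in the presence of rigid roles for a range of expressive DLs, such as \dl{ALCHI}. The underlying idea is to record only the set of types that an individual takes over time. One might thus expect rigid roles to come for free in all of these logics. To our knowledge, no lower bound above \conp was known for \dl{SHIQ}, \dl{SHOQ} or \dl{SHOI}, or for instance queries in \dl{SHOIQ}.

We show that this expectation fails, and we close the gap for all the standard DLs between \dl{ALC} and one of \dl{SHIQ}, \dl{SHOQ} and \dl{SHOI}. Section~\ref{sec:joint} removes the temporal operators from the problem and defines \emph{safe} ontologies, by a condition on the transitive subroles of rigid roles. Section~\ref{sec:forest} shows how to cut models into pieces that can be exchanged without affecting the ontology or the query. Section~\ref{sec:complexity} contains the complexity results. Safe ontologies stay in \conp, even with counting or nominals and with transitive roles in the query. Without safety, a fixed Horn ontology in \dl{SH} makes instance queries \exptime-hard, so the answer for \dl{SHQ} is \exptime. In the presence of nominals, safety turns out to be the exact dividing line between the two cases. Finally, nominals, inverse roles and functionality together give \conexptime-hardness, which rules out membership in \conp unconditionally. The resulting classification is Theorem~\ref{thm:main}. It also holds when facts are annotated with time intervals written in binary.

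The appendix contains complete proofs.

\section{Preliminaries: Temporal Conjunctive Queries}

\paragraph{Syntax}
We use concept names $A$, role names $r$ and individual names $a$. A \emph{role} is a role name $r$ or its inverse $r^-$, and $(r^-)^-=r$. The \emph{concepts} of \dl{SHOIQ} are given by
\[
C ::= \top \mid A \mid \{a\} \mid \neg C \mid C\sqcap C \mid \exists R.C \mid ({\geq}j\,R.C),
\]
where $R$ is a role and $j\in\mathbb{N}$. The constructors $\bot$, $\sqcup$, $\leftrightarrow$, $\forall$ and $\leq$ are the usual abbreviations. An \emph{ontology} $\Omc$ is a finite set of concept inclusions $C\sqsubseteq C'$, role inclusions $R\sqsubseteq S$ and transitivity axioms $\mn{trans}(r)$. The axioms of the last two kinds form its \emph{RBox}.

Let $\sub$ be the least preorder such that $R\sub S$ and $R^-\sub S^-$ for each $R\sqsubseteq S$ in $\Omc$. If $R\sub S$, then $R$ is a \emph{subrole} of $S$, and if also $S\sub R$, we write $R\approx S$. The roles $r$ and $r^-$ are \emph{transitive} if $\mn{trans}(r)\in\Omc$. A role is \emph{simple} if it has no transitive subrole. As usual, the role in a number restriction $({\geq}j\,R.C)$ must be simple.

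Every ontology comes with a set of concept and role names that are \emph{rigid}. The other names are \emph{flexible}, and $r^-$ has the same status as $r$. We assume that $R$ is rigid whenever $R\approx S$ for a rigid $S$; declaring such roles rigid does not change the models. An \emph{ABox} is a finite set of \emph{assertions} $A(a)$ and $r(a,b)$, and $r^-(b,a)$ stands for $r(a,b)$. A \emph{temporal knowledge base} (TKB) $\Kmc=(\Omc,\Amc_0,\dots,\Amc_n)$ consists of an ontology and a sequence of ABoxes.

\paragraph{Fragments}
We consider five features: transitivity axioms (\dl{S}), role inclusions (\dl{H}), nominals $\{a\}$ (\dl{O}), inverse roles (\dl{I}) and number restrictions (\dl{Q}). The logic \dl{ALC} has none of them, and we call the 32 logics obtained by choosing a subset the \emph{standard DLs}. A standard DL either contains \dl{ALCOIQ} or is contained in one of \dl{SHIQ}, \dl{SHOQ} and \dl{SHOI}. In the fragment \dl{ALCOIF} of \dl{ALCOIQ}, number restrictions occur only in axioms $\top\sqsubseteq({\leq}1\,R.\top)$.

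\paragraph{Semantics}
Ontologies and ABoxes have their usual first-order semantics. Distinct individual names that occur in the ontology, data or query denote distinct elements, and we identify them with these elements. A family of interpretations is \emph{coherent} if its members have the same domain and agree on all individual names and all rigid names. A \emph{model} of $\Kmc$ is a coherent sequence $(\Imc_i)_{i\in\mathbb{N}}$ of models of $\Omc$ such that $\Imc_i\models\Amc_i$ for all $i\leq n$.

\paragraph{Queries}
A \emph{CQ} is the existential closure of a conjunction of atoms $A(t)$ and $r(t,t')$, where $t,t'$ are variables or individual names, and $r$ need not be simple. A \emph{TCQ} $\varphi$ is an LTL formula (with Boolean connectives, next, previous, until and since) that has CQs in place of propositional variables. A CQ $q$ holds at timepoint $i$ if $\Imc_i\models q$. We write $\Kmc\models\varphi$ if $\varphi$ holds at timepoint $n$ in every model of $\Kmc$. A TCQ is \emph{ground} if all its CQs are assertions, and an \emph{instance query} is a single assertion $A(a)$. ABoxes and interpretations use only the finitely many concept and role names that occur in $\Omc$ or $\varphi$.

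We also consider \emph{interval-annotated data}, given by $n$ and a set of facts $\alpha@[t,t']$ with $0\leq t\leq t'\leq n$, all numbers being written in binary. Here $\Amc_i$ consists of the assertions $\alpha$ that are annotated with an interval containing $i$.

The following example, about tracing contaminated goods, will accompany us.

\begin{example}\label{ex:run}
Containment is transitive and changes over time, and two rigid roles keep a record of it:
\begin{gather*}
\mn{trans}(\mn{contains}),\qquad \mn{carries}\sqsubseteq\mn{contains},\\
\mn{contains}\sqsubseteq\mn{everContains},\qquad \mn{carries}\sqsubseteq\mn{everCarries},\\
\mn{FoodPallet}\sqsubseteq\exists\mn{carries}.\mn{Food},\qquad
\mn{Contaminated}\sqsubseteq\forall\mn{everContains}.\mn{Suspect},\\
\exists\mn{everCarries}.(\mn{Food}\sqcap\mn{Suspect})\sqsubseteq\mn{Alert}.
\end{gather*}
The rigid names are \mn{everContains}, \mn{everCarries} and \mn{Food}. A pallet $p$ travels in truck $t_0$ and then in truck $t_1$:
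\[
\Amc_0=\{\mn{contains}(t_0,p),\mn{FoodPallet}(p)\},\qquad \Amc_1=\{\mn{contains}(t_1,p)\}.
\]
The query $\mn{Alert}(p)$ is entailed if $\Amc_2=\{\mn{Contaminated}(t_0)\}$, but not if $\Amc_2=\{\mn{Contaminated}(t_1)\}$.
\end{example}

\section{Joint Satisfiability and Safe Ontologies}\label{sec:joint}

In this section and the next, we fix an ontology $\Omc$ and a TCQ $\varphi$ whose CQs are $q_1,\dots,q_m$. For $X\subseteq\{1,\dots,m\}$, let $\chi_X=\bigwedge_{j\in X}q_j\land\bigwedge_{j\notin X}\neg q_j$.

\paragraph{Removing the temporal operators}
Following \citet{BGL12} and \citet{BBL15a}, we split non-entailment into a propositional temporal problem and a problem in which the order of the timepoints plays no part.

\begin{definition}[Joint satisfiability]
An instance of \emph{joint satisfiability} is a non-empty list $(\Amc_1,X_1),\dots,(\Amc_N,X_N)$ of ABoxes and subsets of $\{1,\dots,m\}$. A \emph{solution} is a coherent family $\Imc_1,\dots,\Imc_N$ such that each $\Imc_i$ satisfies $\Omc$, $\Amc_i$ and $\chi_{X_i}$. The problem is to decide whether a solution exists.
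\end{definition}

\begin{restatable}{lemma}{LemReduction}\label{lem:reduction}
There is a nondeterministic polynomial-time procedure that takes the (possibly interval-annotated) data of a TKB $\Kmc$ and either rejects or outputs an instance of joint satisfiability, such that $\Kmc\not\models\varphi$ iff some run outputs an instance that has a solution.
\end{restatable}

To handle intervals, the procedure runs a data-independent automaton over the segments on which the data is constant, a technique used for DatalogMTL by \citet{WCKK20} and \citet{BBK25}.

\paragraph{Transitive subroles of rigid roles}
In Example~\ref{ex:run}, the unnamed food item keeps a trace of the timepoint at which it was carried: it must be linked by \mn{everContains} to $t_0$, but need not be linked to $t_1$. The next condition excludes this effect. Let $\Tr(R)$ be the set of \emph{maximal transitive subroles} of $R$. These are the transitive $T\sub R$ such that every transitive $T'$ with $T\sub T'\sub R$ satisfies $T'\approx T$.

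\begin{definition}[Safety]
An ontology, or its RBox, is \emph{safe} if for every rigid role $R$, all roles in $\Tr(R)$ are rigid.
\end{definition}

An ontology is safe whenever it has no transitivity axioms, or no role inclusions, or no rigid roles.

\begin{example}
The ontology of Example~\ref{ex:run} is not safe, because $\Tr(\mn{everContains})=\{\mn{contains}\}$. Adding $\mn{trans}(\mn{everContains})$ makes it safe. The food item is then linked to both trucks, and $\mn{Alert}(p)$ is entailed for both choices of $\Amc_2$.
\end{example}

The \emph{closure} $\cl(\Bmc)$ of an interpretation $\Bmc$ is the same as $\Bmc$, except that for every role name $r$,
\[
r^{\cl(\Bmc)}=r^{\Bmc}\cup\bigcup_{T\in\Tr(r)}(T^{\Bmc})^+ .
\]
For a binary relation, $(\cdot)^+$ and $(\cdot)^*$ denote the transitive and the reflexive-transitive closure. We use safety only through the first item below.

\begin{restatable}{lemma}{LemClosure}\label{lem:closure}
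(1) If $\Omc$ is safe and $(\Bmc_i)_i$ is coherent, then $(\cl(\Bmc_i))_i$ is coherent.
(2) If $\Bmc$ satisfies the role inclusions of $\Omc$, then $\cl(\Bmc)$ satisfies the RBox and agrees with $\Bmc$ on simple roles, and every homomorphism from $\Bmc$ to a model of the RBox is also a homomorphism from $\cl(\Bmc)$.
\end{restatable}

\section{Properties of Solutions}\label{sec:forest}

We next show that solutions can be assembled from a small finite part and from possibly infinite pieces, and that a bounded amount of information about each piece suffices. The results of this section do not assume safety.

\subsection{Decomposing Solutions}

Let $\Nom$ be the set of individual names in $\Omc$. A \emph{port} is an element of $\Nom\cup\{\bullet\}$, where $\bullet$ is a new symbol.

\begin{definition}[Pieces, gluing]
A \emph{piece} $\Pmc$ consists of a possibly empty domain, an interpretation of the concept and role names over it, and a subset $F^{\Pmc}_{R,p}$ of the domain for each role $R$ and port $p$. A family of pieces is \emph{coherent} if its members have the same domain and agree on the rigid names and on the sets $F_{R,p}$ with $R$ rigid.

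Let $\Gmc$ be an interpretation with a finite domain $D$ that contains the individual names of $\Omc$ and $\varphi$, and let $\vec\Pmc=(\Pmc_c)_{c\in D}$ be pieces. For $c\in D$ and a port $p$, let $p_c=c$ if $p=\bullet$, and $p_c=p$ otherwise. The interpretation $\Gmc[\vec\Pmc]$ is obtained from the disjoint union of $\Gmc$ and all $\Pmc_c$ by adding an $R$-edge from $x$ to $p_c$ for each $x\in F^{\Pmc_c}_{R,p}$. An $r^-$-edge is an $r$-edge in the opposite direction.
\end{definition}

The next lemma applies the usual unravelling into forest-shaped models \citep{GLHS08,CEO09} to all members of a solution at once.

\begin{restatable}{lemma}{LemForest}\label{lem:forest}
Let $\Omc$ be in \dl{SHIQ}, \dl{SHOQ} or \dl{SHOI}, and suppose that $(\Amc_i,X_i)_{1\leq i\leq N}$ has a solution. Then there are a coherent family $(\Gmc_i)_i$, whose domain $D$ has size polynomial in the instance, and for each $c\in D$ a coherent family of pieces $(\Pmc_{c,i})_i$, such that for all $i$, we have $\Gmc_i\models\Amc_i$, and $\cl(\Gmc_i[(\Pmc_{c,i})_{c\in D}])$ satisfies $\Omc$ and $\chi_{X_i}$.
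\end{restatable}

\subsection{Exchanging Pieces}

For each $X$, let $\psi_X$ be a first-order sentence with equality that expresses the conjunction of $\Omc$ and $\chi_X$. Let $k\geq1$ bound the quantifier ranks of these finitely many sentences. We write $\equiv_\ell$ for equivalence in the $\ell$-round Ehrenfeucht--Fra\"iss\'e game, that is, agreement on all formulas of quantifier rank at most $\ell$. For a finite relational signature and a fixed number of distinguished elements, $\equiv_\ell$ has finitely many classes \citep{Libkin04}.

\begin{definition}[Types]
For a piece $\Pmc$, let $\widehat\Pmc$ be its expansion by the following relations, for each transitive role $T$ and port $p$: the binary relation $(T^{\Pmc})^+$, and the set
\[
\widehat F^{\Pmc}_{T,p}=\{x\mid (x,y)\in(T^{\Pmc})^*\text{ for some }y\in F^{\Pmc}_{T,p}\}.
\]
The \emph{type} of $\Pmc$ is the $\equiv_k$-class of $\widehat\Pmc$.
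\end{definition}

There are finitely many types, and they do not depend on the data. A composition argument in the style of \citet{FV59} gives the two properties that we need.

\begin{restatable}{lemma}{LemExchange}\label{lem:exchange}
If $\Pmc_c$ and $\Pmc'_c$ have the same type for every $c\in D$, then $\cl(\Gmc[\vec\Pmc])\equiv_k\cl(\Gmc[\vec\Pmc'])$.
\end{restatable}

\begin{restatable}{lemma}{LemEval}\label{lem:eval}
Fix a finite set $\mathfrak{P}$ of (possibly infinite) pieces. Given $\Gmc$, a choice of $\Pmc_c\in\mathfrak{P}$ for each $c\in D$, and a set $X$, it can be decided in polynomial time whether $\cl(\Gmc[\vec\Pmc])\models\psi_X$.
\end{restatable}

\section{Data Complexity Analysis}\label{sec:complexity}

\emph{From now on, complexity always means data complexity.} An upper bound holds for every fixed ontology and query of the stated kind, and a lower bound holds for some fixed ontology and query. Rigid concept and role names are allowed unless we say otherwise. We rely on three known results about DLs.
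\begin{itemize}
\item[(K1)] For some \dl{ALC} ontology and instance query, entailment from a single ABox is \conp-hard \citep{Schaerf93}.
\item[(K2)] TCQ entailment in \dl{SHIQ}, \dl{SHOQ} and \dl{SHOI} is in \exptime in data complexity, also with rigid roles and with non-simple roles in the query \citep{BBL15b}.
\item[(K3)] Satisfiability of a \dl{SHOIQ} ontology, given as input with numbers in unary, is in \nexptime \citep{Tobies01}.
\end{itemize}

\subsection{Results for Safe Ontologies}

In Lemma~\ref{lem:forest}, each element $c$ carries $N$ pieces, and $N$ grows with the data. We replace them by a fixed family that depends only on the \emph{set} of their types. The use of sets of types goes back to \citet{Thost17} and \citet{BT20}, and we claim no novelty for the logics that they cover. Working with first-order types of whole pieces lets one argument deal with counting, nominals and transitive roles in queries.

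\begin{restatable}{proposition}{PropSafe}\label{prop:safe}
For safe ontologies in \dl{SHIQ}, \dl{SHOQ} or \dl{SHOI}, TCQ entailment is in \conp, also for interval-annotated data.
\end{restatable}

Ontologies without rigid roles are safe, so with (K1) we obtain the following.

\begin{corollary}
If only concept names may be rigid, then TCQ entailment is \conp-complete in every standard DL that does not contain \dl{ALCOIQ}.
\end{corollary}

\subsection{Results for Unsafe Ontologies}

An ontology cannot refer to the next timepoint. With the mechanism of Example~\ref{ex:run}, however, the data can supply this ability, even for unnamed elements. In the following result, the ontology is Horn in the sense of \citet{HMS05}, so over a single ABox the same query can be answered in \ptime.

\begin{restatable}{proposition}{PropSH}\label{prop:sh}
There are a Horn \dl{SH} ontology and an instance query for which entailment is \exptime-hard.
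\end{restatable}
\begin{proof}[Proof sketch]
Elements reachable from an individual $a$ by rigid roles $\mn{g}_0,\mn{g}_1$ represent the configurations of an alternating Turing machine with linear space. An element belongs to $\mn{C}_\lambda$ at timepoint $i$ if its $i$th tape cell holds $\lambda$. To compute a successor configuration, timepoint $i$ must read the cells stored at timepoints $i-1$ and $i+1$. We use the RBox
\[
\mn{trans}(\mn{s}),\quad \mn{s}\sqsubseteq\mn{r},\quad \mn{g}_0\sqsubseteq\mn{s},\quad \mn{g}_1\sqsubseteq\mn{s},\quad \mn{m}\sqsubseteq\mn{s},\quad \mn{m}\sqsubseteq\mn{e},
\]
in which only $\mn{s}$ and $\mn{m}$ are flexible. At timepoint $j$, every configuration has an $\mn{m}$-successor that stores its $j$th cell in a rigid concept, and $\Amc_j$ contains $\mn{s}(a_j,a)$. All these successors thereby become $\mn{r}$-successors of $a_j$ at all times. Asserting a restriction $\forall\mn{r}.\mn{V}$ for $a_j$ at timepoint $j\pm1$ marks them there, and each configuration reads its own marked successor through $\mn{e}$.
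\end{proof}

With nominals, any violation of safety is enough.

\begin{restatable}{proposition}{PropRBox}\label{prop:rbox}
Fix an RBox $\Rmc$, together with the status (rigid or flexible) of its roles. TCQ entailment for \dl{SHOI} ontologies with RBox $\Rmc$ is \conp-complete if $\Rmc$ is safe, and \exptime-complete otherwise. If $\Rmc$ has no inverse roles, the same holds for \dl{SHO} and \dl{SHOQ}.
\end{restatable}

\subsection{Results for Nominals, Inverse Roles and Counting}

Lemma~\ref{lem:forest} does not cover \dl{ALCOIQ}, and in this logic timepoints can communicate in a second way. The axioms $\mn{Now}\sqsubseteq\exists\mn{u}.\{o\}$ and $\top\sqsubseteq({\leq}1\,\mn{u}^-.\top)$, with $\mn{Now}$ and $\mn{u}$ flexible, make $\mn{Now}$ behave like a nominal whose value is chosen by the current ABox. An element can then store one bit per timepoint, as the presence or absence of a rigid edge to that value. This suffices to carry out the torus construction of \citet{Tobies00} with a fixed ontology.

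\begin{restatable}{proposition}{PropOIF}\label{prop:oif}
There are an \dl{ALCOIF} ontology and an instance query for which entailment is \conexptime-hard. Entailment of ground TCQs in \dl{SHOIQ} is in \conexptime, also for interval-annotated data.
\end{restatable}

Since $\np\neq\nexptime$, this problem is not in \conp. Putting the results together gives the classification.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Let $\Lmc$ be a standard DL. In data complexity, TCQ entailment in $\Lmc$ with rigid concept and role names is
\begin{enumerate}
\item \conp-complete if $\Lmc$ contains neither \dl{SH} nor \dl{ALCOIQ};
\item \exptime-complete if $\Lmc$ contains \dl{SH} but not \dl{ALCOIQ};
\item \conexptime-hard, and \conexptime-complete for ground TCQs, if $\Lmc$ contains \dl{ALCOIQ}.
\end{enumerate}
The lower bounds hold for instance queries, and the upper bounds hold for interval-annotated data.
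\end{restatable}

\section{Conclusion and Future Work}

We have determined the data complexity of TCQ entailment with rigid roles for the 28 standard DLs contained in \dl{SHIQ}, \dl{SHOQ} or \dl{SHOI}, and that of ground TCQs for all 32 standard DLs. The complexity rises above \conp through two combinations of features, each of which lets unnamed elements pass information between timepoints chosen by the data. Temporal operators in the query play no part in this.

Some questions remain. For the four logics that contain \dl{ALCOIQ}, we prove only a lower bound when the query has variables. Proposition~\ref{prop:rbox} uses nominals, and we do not know exactly which RBoxes cause \exptime-hardness in \dl{SHIQ}. Finally, the algorithm behind Proposition~\ref{prop:safe} uses finite tables that depend only on the ontology and the query. Their existence is all that data complexity requires, but an implementation would need a practical way to compute them.

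\begin{thebibliography}{99}\small

\bibitem[Artale et~al.(2017)]{survey}
A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, and M.~Zakharyaschev. Ontology-mediated query answering over temporal data: A survey. In \emph{Proc.\ TIME}, 2017.

\bibitem[Baader et~al.(2012)]{BGL12}
F.~Baader, S.~Ghilardi, and C.~Lutz. LTL over description logic axioms. \emph{ACM Trans.\ Comput.\ Log.}, 13(3), 2012.

\bibitem[Baader et~al.(2013)]{BBL13}
F.~Baader, S.~Borgwardt, and M.~Lippmann. Temporalizing ontology-based data access. In \emph{Proc.\ CADE}, 2013.

\bibitem[Baader et~al.(2015a)]{BBL15a}
F.~Baader, S.~Borgwardt, and M.~Lippmann. Temporal query entailment in the description logic \dl{SHQ}. \emph{J.\ Web Semant.}, 33, 2015.

\bibitem[Baader et~al.(2015b)]{BBL15b}
F.~Baader, S.~Borgwardt, and M.~Lippmann. Temporal conjunctive queries in expressive description logics with transitive roles. In \emph{Proc.\ 28th Australasian Joint Conference on Artificial Intelligence}, 2015. Extended version: LTCS-Report 15-17, TU Dresden.

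\bibitem[Bienvenu et~al.(2025)]{BBK25}
M.~Bienvenu, C.~Bourgaux, and A.~Khodadaditaghanaki. Inconsistency handling in DatalogMTL. In \emph{Proc.\ IJCAI}, 2025.

\bibitem[B\"orger et~al.(1997)]{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[Borgwardt and Thost(2020)]{BT20}
S.~Borgwardt and V.~Thost. Temporal conjunctive query answering in the extended DL-Lite family. arXiv:2003.09508, 2020.

\bibitem[B\"uchi(1962)]{Buchi62}
J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}. Stanford University Press, 1962.

\bibitem[Calvanese et~al.(2009)]{CEO09}
D.~Calvanese, T.~Eiter, and M.~Ortiz. Regular path queries in expressive description logics with nominals. In \emph{Proc.\ IJCAI}, 2009.

\bibitem[Chandra et~al.(1981)]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J.\ ACM}, 28(1), 1981.

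\bibitem[Feferman and Vaught(1959)]{FV59}
S.~Feferman and R.~L. Vaught. The first order properties of products of algebraic systems. \emph{Fund.\ Math.}, 47, 1959.

\bibitem[Glimm et~al.(2008)]{GLHS08}
B.~Glimm, C.~Lutz, I.~Horrocks, and U.~Sattler. Conjunctive query answering for the description logic \dl{SHIQ}. \emph{J.\ Artif.\ Intell.\ Res.}, 31, 2008.

\bibitem[Hustadt et~al.(2005)]{HMS05}
U.~Hustadt, B.~Motik, and U.~Sattler. Data complexity of reasoning in very expressive description logics. In \emph{Proc.\ IJCAI}, 2005.

\bibitem[Kr\"otzsch et~al.(2013)]{KRH13}
M.~Kr\"otzsch, S.~Rudolph, and P.~Hitzler. Complexities of Horn description logics. \emph{ACM Trans.\ Comput.\ Log.}, 14(1), 2013.

\bibitem[Libkin(2004)]{Libkin04}
L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem[Schaerf(1993)]{Schaerf93}
A.~Schaerf. On the complexity of the instance checking problem in concept languages with existential quantification. \emph{J.\ Intell.\ Inf.\ Syst.}, 2(3), 1993.

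\bibitem[Thost(2017)]{Thost17}
V.~Thost. News on temporal conjunctive queries. In \emph{Proc.\ Web Stream Processing Workshop}, 2017.

\bibitem[Tobies(2000)]{Tobies00}
S.~Tobies. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. \emph{J.\ Artif.\ Intell.\ Res.}, 12, 2000.

\bibitem[Tobies(2001)]{Tobies01}
S.~Tobies. \emph{Complexity Results and Practical Algorithms for Logics in Knowledge Representation}. PhD thesis, RWTH Aachen, 2001.

\bibitem[Wa{\l}\k{e}ga et~al.(2020)]{WCKK20}
P.~A. Wa{\l}\k{e}ga, B.~Cuenca Grau, M.~Kaminski, and E.~V. Kostylev. DatalogMTL over the integer timeline. In \emph{Proc.\ KR}, 2020.

\end{thebibliography}

\newpage
\appendix

\section{Proofs for Section~\ref{sec:joint}}

\LemReduction*
\begin{proof}
It suffices to treat interval-annotated data, since $\alpha\in\Amc_i$ can be written as $\alpha@[i,i]$. Put $\Amc_i=\emptyset$ for $i>n$.

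The \emph{trace} of a sequence $(\Imc_i)_{i\in\mathbb{N}}$ is the infinite word whose $i$th letter is $(X_i,\beta_i)$, where $X_i=\{j\mid\Imc_i\models q_j\}$, and $\beta_i$ is $1$ for $i=n$ and $0$ otherwise. The failure of $\varphi$ at the position with $\beta_i=1$ is a first-order property of the trace. It is therefore recognised by a B\"uchi automaton $\mathfrak{A}$ that depends only on $\varphi$ \citep{Buchi62}.

Cut $\mathbb{N}$ just before $t$ and just after $t'$ for every fact $\alpha@[t,t']$, and just before and after $n$. This gives linearly many segments, the last two being $\{n\}$ and $[n+1,\infty)$. On each segment $\sigma$, the ABox has a constant value $\Amc_\sigma$, and $\beta_i$ has a constant value $\beta_\sigma$.

The procedure guesses, for each $\sigma$, a non-empty set $L_\sigma$ of subsets of $\{1,\dots,m\}$. It then tests whether $\mathfrak{A}$ accepts a word whose letters on each $\sigma$ belong to $L_\sigma\times\{\beta_\sigma\}$. This takes polynomial time. For a finite segment, we take the Boolean transition matrix of $\mathfrak{A}$ restricted to the allowed letters and compute its $|\sigma|$th power by repeated squaring. Multiplying these powers gives the states reachable after position $n$, and it remains to test non-emptiness from these states over the letters allowed on the last segment. If the test fails, the procedure rejects. Otherwise it outputs all pairs $(\Amc_\sigma,X)$ with $X\in L_\sigma$.

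If some model of $\Kmc$ falsifies $\varphi$ at $n$, guess $L_\sigma=\{X_i\mid i\in\sigma\}$ according to its trace. The test succeeds, and choosing one suitable $\Imc_i$ for each output pair gives a solution. Conversely, suppose that a word $(X_i,\beta_i)_{i\in\mathbb{N}}$ passes the test and that the output has a solution. For $i\in\sigma$, let $\Imc_i$ be the member of the solution for $(\Amc_\sigma,X_i)$. This is a model of $\Kmc$ whose trace is the given word, so it falsifies $\varphi$ at $n$.
\end{proof}

\LemClosure*
\begin{proof}
(1) If $r$ is rigid, then by safety the definition of $r^{\cl(\Bmc_i)}$ mentions only rigid roles.

(2) Since $\Tr(R^-)=\{T^-\mid T\in\Tr(R)\}$, the equation defining the closure also holds for inverse roles. Every transitive subrole of $R$ is a subrole of a member of $\Tr(R)$, and $\Bmc$ satisfies the role inclusions. Hence, for every role $R$,
\[
R^{\cl(\Bmc)}=R^{\Bmc}\cup\bigcup\{(T^{\Bmc})^+\mid T\text{ transitive},\ T\sub R\}.
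\]
The right-hand side is monotone in $R$ with respect to $\sub$. It equals $(R^{\Bmc})^+$ if $R$ is transitive, and $R^{\Bmc}$ if $R$ is simple. Finally, let $T\sub R$ be transitive. A homomorphism maps a non-empty $T$-path to a non-empty $T$-path, and in a model of the RBox the ends of such a path are related by $R$.
\end{proof}

\section{Proofs for Section~\ref{sec:forest}}

\LemForest*
\begin{proof}
Fix one of the three logics that contains $\Omc$, and let $\Imc_1,\dots,\Imc_N$ be a solution with domain $\Delta$. Let $D\subseteq\Delta$ consist of one arbitrary element, the individual names in $\Omc$, $\varphi$ and the ABoxes, and, for all $i$ and all $j\in X_i$, the image of one match of $q_j$ in $\Imc_i$. Then $D$ has polynomial size and $\Nom\subseteq D$. In the case of \dl{SHIQ}, we have $\Nom=\emptyset$.

\smallskip\noindent\emph{The unravelling.}
Let $U$ be the set of words $d_0d_1\cdots d_l$ over $\Delta$, with $l\geq0$, such that
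\begin{itemize}
\item $d_0\in D$, $d_1\notin D$ (if $l\geq1$), and $d_j\notin\Nom$ for $1\leq j\leq l$;
\item in the case of \dl{SHIQ}, also $d_{j+1}\neq d_{j-1}$ for $1\leq j<l$.
\end{itemize}
We identify $D$ with the words of length one, and write $h(u)$ for the last letter of $u$. Let
\[
E_0=(D\times D)\cup\{(u,ud)\mid u,ud\in U,\ d\in\Delta\}\cup(U\times\Nom).
\]
Put $E=E_0$ in the case of \dl{SHOQ}, and $E=E_0\cup E_0^{-1}$ in the other two cases. Then:
\begin{itemize}
\item[(a)] $h^{-1}(o)=\{o\}$ for all $o\in\Nom$;
\item[(b)] $E$ is symmetric if the logic has inverse roles;
\item[(c)] for each $u\in U$, the function $h$ maps $\{v\mid(u,v)\in E\}$ onto $\Delta$, and does so bijectively if the logic has number restrictions.
\end{itemize}
Items (a) and (b) are immediate. For (c), consider first \dl{SHOQ} and \dl{SHOI}. The $E_0$-successors of $u\in D$ are the elements of $D$ and the words $ud$ with $d\notin D$. The $E_0$-successors of $u\notin D$ are the elements of $\Nom$ and the words $ud$ with $d\notin\Nom$. In both cases $h$ maps them bijectively onto $\Delta$, which proves (c) for these two logics. For \dl{SHIQ}, the $E$-successors of $u\in D$ are as just described. The $E$-successors of $u=d_0\cdots d_l$ with $l\geq1$ are $d_0\cdots d_{l-1}$ and the words $ud$ with $d\neq d_{l-1}$, so we again have a bijection.

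Define $\Bmc_i$ over the domain $U$ by
\[
A^{\Bmc_i}=h^{-1}(A^{\Imc_i}),\qquad r^{\Bmc_i}=\{(u,v)\in E\mid(h(u),h(v))\in r^{\Imc_i}\}.
\]
The family $(\Bmc_i)_i$ is coherent. By (b), the second equation holds for every role that occurs in $\Omc$, including inverse roles. Hence $\Bmc_i$ satisfies the role inclusions. Let $\Jmc_i=\cl(\Bmc_i)$. By Lemma~\ref{lem:closure}(2), $\Jmc_i$ satisfies the RBox and $h$ is a homomorphism from $\Jmc_i$ to $\Imc_i$. Note that $h$ is the identity on $D$.

\smallskip\noindent\emph{The ontology and the queries.}
We show by induction that every concept $C$ occurring in $\Omc$ satisfies $C^{\Jmc_i}=h^{-1}(C^{\Imc_i})$. This is clear for $\top$, concept names and Boolean combinations, and follows from (a) for nominals. For $\exists R.C$, the inclusion from left to right holds because $h$ is a homomorphism, and the other inclusion follows from surjectivity in (c). For $({\geq}j\,R.C)$, the role $R$ is simple, so $R^{\Jmc_i}=R^{\Bmc_i}$. By (c) and the induction hypothesis, $h$ then maps the $R$-successors of $u$ in $C^{\Jmc_i}$ bijectively to the $R$-successors of $h(u)$ in $C^{\Imc_i}$. It follows that $\Jmc_i\models\Omc$.

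Let $\Gmc_i$ be the restriction of $\Bmc_i$ to $D$, which is also the restriction of $\Imc_i$ to $D$. By the choice of $D$, it satisfies $\Amc_i$ and all $q_j$ with $j\in X_i$, and these CQs remain true in $\Jmc_i$. For $j\notin X_i$, a match of $q_j$ in $\Jmc_i$ would compose with $h$ to a match in $\Imc_i$, which does not exist. Thus $\Jmc_i\models\chi_{X_i}$.

\smallskip\noindent\emph{The pieces.}
For $c\in D$, let $U_c$ be the set of words in $U\setminus D$ that begin with $c$. If a pair in $E$ has one component in $U_c$, then the other lies in $U_c\cup\{c\}\cup\Nom$. Let $\Pmc_{c,i}$ be the restriction of $\Bmc_i$ to $U_c$, with $F_{R,p}=\{x\in U_c\mid(x,p_c)\in R^{\Bmc_i}\}$. Then $\Bmc_i=\Gmc_i[(\Pmc_{c,i})_{c\in D}]$. The families $(\Gmc_i)_i$ and $(\Pmc_{c,i})_i$ are coherent because $(\Bmc_i)_i$ is.
\end{proof}

For the next two proofs, we describe the transitive closures in $\Bmc=\Gmc[\vec\Pmc]$. Let $T$ be a transitive role, and put
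\[
H_T=T^{\Gmc}\cup\{(p_c,p'_c)\mid c\in D,\ p,p'\text{ ports},\ F^{\Pmc_c}_{T^-,p}\cap\widehat F^{\Pmc_c}_{T,p'}\neq\emptyset\}.
\]
There are no edges between different pieces. So $H_T$ consists of the pairs of elements of $D$ that are joined by a non-empty $T$-path of $\Bmc$ with no inner vertex in $D$. As $k\geq1$, the relation $H_T$ depends only on $\Gmc$ and the types of the pieces.

Let $\mn{out}_T(x)=\{x\}$ for $x\in D$, and $\mn{out}_T(x)=\{p_c\mid x\in\widehat F^{\Pmc_c}_{T,p}\}$ for $x$ in $\Pmc_c$. A path either avoids $D$ or has a first and a last vertex in $D$, which gives the following.
\begin{itemize}
\item[(P1)] If $x,y\in D$, then $(x,y)\in(T^{\Bmc})^+$ iff $(x,y)\in H_T^+$.
\item[(P2)] Otherwise, $(x,y)\in(T^{\Bmc})^+$ iff either $x$ and $y$ lie in the same piece $\Pmc_c$ and $(x,y)\in(T^{\Pmc_c})^+$, or $(u,v)\in H_T^*$ for some $u\in\mn{out}_T(x)$ and $v\in\mn{out}_{T^-}(y)$.
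\end{itemize}
Consequently, the truth of an atomic formula in $\cl(\Bmc)$ is determined by $\Gmc$, the relations $H_T$, the location of each argument (which element of $D$ it is, or which piece it lies in), and the atomic formulas that the arguments satisfy in the structures $\widehat\Pmc_c$. It can be computed from this information in polynomial time.

\LemExchange*
\begin{proof}
Let $\Jmc=\cl(\Gmc[\vec\Pmc])$ and $\Jmc'=\cl(\Gmc[\vec\Pmc'])$. Call tuples $\vec x$ in $\Jmc$ and $\vec x'$ in $\Jmc'$ of the same length \emph{$\ell$-similar} if
\begin{itemize}
\item at each position $j$, either $x_j=x'_j\in D$, or $x_j$ is in $\Pmc_c$ and $x'_j$ is in $\Pmc'_c$ for the same $c$; and
\item $(\widehat\Pmc_c,\vec x|_c)\equiv_\ell(\widehat\Pmc'_c,\vec x'|_c)$ for every $c\in D$, where $|_c$ selects the entries in the piece at $c$.
\end{itemize}
We claim that $\ell$-similar tuples satisfy $(\Jmc,\vec x)\equiv_\ell(\Jmc',\vec x')$. The lemma follows, because the empty tuples are $k$-similar.

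The relations $H_T$ are the same on both sides, and all individual names denote elements of $D$. By the description above, similar tuples therefore satisfy the same atomic formulas, which settles $\ell=0$. Now let $\vec x,\vec x'$ be $(\ell+1)$-similar, and suppose that Spoiler picks $y$ in $\Jmc$; the other case is symmetric. If $y\in D$, Duplicator answers $y'=y$. If $y$ is in $\Pmc_c$, she answers with some $y'$ in $\Pmc'_c$ such that $(\widehat\Pmc_c,\vec x|_c,y)\equiv_\ell(\widehat\Pmc'_c,\vec x'|_c,y')$. In both cases the extended tuples are $\ell$-similar, and the claim follows by induction.
\end{proof}

\LemEval*
\begin{proof}
For each $\Pmc\in\mathfrak{P}$, choose finite subsets $\emptyset=Z_0^{\Pmc}\subseteq Z_1^{\Pmc}\subseteq\dots\subseteq Z_k^{\Pmc}$ of its domain with the following property. For $1\leq j\leq k$, every tuple $\vec x$ over $Z^{\Pmc}_{j-1}$ of length less than $j$, and every element $y$ of $\Pmc$, some $y'\in Z_j^{\Pmc}$ satisfies $(\widehat\Pmc,\vec x,y)\equiv_k(\widehat\Pmc,\vec x,y')$. These sets can be chosen one after the other, since at each step there are finitely many tuples $\vec x$ and finitely many $\equiv_k$-classes. The algorithm stores the sets $Z_j^{\Pmc}$, the finite substructure of $\widehat\Pmc$ induced by $Z_k^{\Pmc}$, and the triples $(T,p,p')$ with $F^{\Pmc}_{T^-,p}\cap\widehat F^{\Pmc}_{T,p'}\neq\emptyset$. This is a constant amount of information.

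The algorithm computes the relations $H_T$ and evaluates $\psi_X$ recursively. A quantifier at nesting depth $j\geq1$ ranges only over $D$ and, for each $c\in D$, the copy of $Z_j^{\Pmc_c}$ in the piece at $c$. Atomic formulas are evaluated using (P1) and (P2). Every range has size $O(|D|)$ and the depth is at most $k$, so this takes polynomial time.

To see that restricting the ranges is correct, consider a quantifier at depth $j$, and let $\vec x$ be the $j-1$ values chosen so far. For each $c$, the tuple $\vec x|_c$ lies in $Z_{j-1}^{\Pmc_c}$. So for each $y$ in $\Pmc_c$, there is $y'\in Z_j^{\Pmc_c}$ such that $(\vec x,y)$ and $(\vec x,y')$ are $k$-similar, in the sense of the preceding proof with $\vec\Pmc'=\vec\Pmc$. By the claim in that proof, these two tuples satisfy the same subformulas of $\psi_X$.
\end{proof}

\section{Proofs for Section~\ref{sec:complexity}}

\PropSafe*
\begin{proof}
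By Lemma~\ref{lem:reduction}, it suffices to show that joint satisfiability is in \np.

Call a non-empty set $\Smc$ of types \emph{realisable} if there is a coherent family of pieces $(\Pmc^{\Smc}_\tau)_{\tau\in\Smc}$ in which $\Pmc^{\Smc}_\tau$ has type $\tau$. Fix one such family for every realisable $\Smc$, and let $\mathfrak{P}$ be the finite set of all the pieces in these families. Neither $\mathfrak{P}$ nor the list of realisable sets depends on the data.

Given $(\Amc_i,X_i)_{1\leq i\leq N}$, the algorithm guesses
\begin{itemize}
\item a coherent family $\Gmc_1,\dots,\Gmc_N$, over a domain $D$ that contains all individual names of $\Omc$, $\varphi$ and the ABoxes and obeys the size bound of Lemma~\ref{lem:forest};
\item for each $c\in D$, a realisable set $\Smc_c$ and types $\tau_{c,1},\dots,\tau_{c,N}\in\Smc_c$.
\end{itemize}
The guess describes the interpretations
\[
\Jmc'_i=\cl\bigl(\Gmc_i[(\Pmc^{\Smc_c}_{\tau_{c,i}})_{c\in D}]\bigr).
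\]
The algorithm accepts if $\Gmc_i\models\Amc_i$ and $\Jmc'_i\models\psi_{X_i}$ for all $i$. By Lemma~\ref{lem:eval}, it runs in polynomial time.

Suppose that it accepts. For each $c$, the pieces used at $c$ for the different $i$ belong to one coherent family. Hence the glued interpretations form a coherent family, and by safety and Lemma~\ref{lem:closure}(1), so do their closures $\Jmc'_i$. Each $\Jmc'_i$ satisfies $\Omc$, $\Amc_i$ and $\chi_{X_i}$, so we have a solution.

Conversely, suppose that there is a solution, and take $\Gmc_i$ and $\Pmc_{c,i}$ from Lemma~\ref{lem:forest}. Let $\tau_{c,i}$ be the type of $\Pmc_{c,i}$, and let $\Smc_c=\{\tau_{c,i}\mid1\leq i\leq N\}$. Selecting one piece of each type from the coherent family $(\Pmc_{c,i})_i$ shows that $\Smc_c$ is realisable. For this guess, Lemma~\ref{lem:exchange} gives $\Jmc'_i\equiv_k\cl(\Gmc_i[(\Pmc_{c,i})_{c\in D}])$. Hence $\Jmc'_i\models\psi_{X_i}$ for all $i$, and the algorithm accepts.
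\end{proof}

\PropSH*
\begin{proof}
The simulation of an alternating machine by Horn axioms follows a known pattern \citep{KRH13}. What is specific here is that tape positions are timepoints, so that the ontology does not depend on the length of the tape.

\smallskip\noindent\emph{The machine.}
Alternating polynomial space equals \exptime \citep{CKS81}. By padding, we can fix an alternating Turing machine $\mathfrak{M}$ that accepts an \exptime-hard language and whose head never leaves the cells occupied by the input. We assume that every configuration has a $0$-successor and a $1$-successor, and that halting configurations are their own successors. The \emph{accepting} configurations form the least set that contains the configurations in state $q_{\mathrm{acc}}$, the existential configurations with a successor in the set, and the universal configurations with both successors in the set.

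Let $Q$ be the set of states, $\Gamma$ the tape alphabet, and $\Lambda=\Gamma\cup(Q\times\Gamma)\cup\{\#\}$. On an input of length $n-1\geq1$, a configuration is a word $w_0\cdots w_n$ over $\Lambda$ with $\#$ exactly at positions $0$ and $n$. There are fixed functions $f_0,f_1\colon\Lambda^3\to\Lambda$ such that the $d$-successor has the letter $f_d(w_{i-1},w_i,w_{i+1})$ at each position $0<i<n$. For $v\in\{0,1\}^*$, let $w^v$ be the configuration reached from the initial configuration $w^\varepsilon$ by the sequence of choices $v$.

\smallskip\noindent\emph{The ontology.}
Below, $\kappa,\lambda,\mu$ range over $\Lambda$, $\gamma$ over $\Gamma$, $d$ over $\{0,1\}$, and $\delta$ over $\{-1,+1\}$. The rigid names are $\mn{g}_d$, $\mn{e}$, $\mn{r}$, $\mn{M}_\lambda$ and $\mn{Acc}$. The first group of axioms passes information between timepoints:
\begin{equation}\label{ax:channel}
\begin{gathered}
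\mn{trans}(\mn{s}),\qquad \mn{s}\sqsubseteq\mn{r},\qquad \mn{g}_d\sqsubseteq\mn{s},\qquad \mn{m}\sqsubseteq\mn{s},\qquad \mn{m}\sqsubseteq\mn{e},\\
\mn{C}_\lambda\sqsubseteq\exists\mn{m}.\mn{M}_\lambda,\qquad \mn{K}_\delta\sqsubseteq\forall\mn{r}.\mn{V}_\delta.
\end{gathered}
\end{equation}
Let $\mathit{Nb}_{\delta,\lambda}$ abbreviate $\exists\mn{e}.(\mn{V}_\delta\sqcap\mn{M}_\lambda)$. The second group describes the machine:
\begin{align}
\mn{C}_\#&\sqsubseteq\exists\mn{g}_d.\top\sqcap\forall\mn{g}_d.\mn{C}_\#,\label{ax:succ}\\
\mathit{Nb}_{-1,\kappa}\sqcap\mn{C}_\lambda\sqcap\mathit{Nb}_{+1,\mu}&\sqsubseteq\forall\mn{g}_d.\mn{C}_{f_d(\kappa,\lambda,\mu)},\label{ax:step}\\
\mn{C}_{(q_{\mathrm{acc}},\gamma)}&\sqsubseteq\mn{Acc},\label{ax:acc}\\
\mn{C}_{(q,\gamma)}\sqcap\exists\mn{g}_d.\mn{Acc}&\sqsubseteq\mn{Acc}\qquad(q\text{ existential}),\\
\mn{C}_{(q,\gamma)}\sqcap\exists\mn{g}_0.\mn{Acc}\sqcap\exists\mn{g}_1.\mn{Acc}&\sqsubseteq\mn{Acc}\qquad(q\text{ universal}).\label{ax:univ}
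\end{align}
This is a Horn \dl{SH} ontology that depends only on $\mathfrak{M}$. The query is $\mn{Acc}(a)$. For $0\leq i\leq n$, let
\[
\Amc_i=\{\mn{C}_{w^\varepsilon_i}(a),\ \mn{s}(a_i,a)\}\cup\{\mn{K}_\delta(a_{i+\delta})\mid0\leq i+\delta\leq n\}.
\]
These ABoxes can be computed from the input in polynomial time. We show that the resulting TKB entails $\mn{Acc}(a)$ iff $w^\varepsilon$ is accepting.

\smallskip\noindent($\Leftarrow$)
Take any model $(\Imc_i)_i$. Call an element \emph{reachable} if a possibly empty path of $\mn{g}_0$- and $\mn{g}_1$-edges leads to it from $a$. This does not depend on the timepoint. We first show:
\begin{itemize}
\item[($\star$)] If $x$ is reachable, $i$ and $i+\delta$ lie in $[0,n]$, and $x\in\mn{C}_\lambda^{\Imc_{i+\delta}}$, then $x\in\mathit{Nb}_{\delta,\lambda}^{\Imc_i}$.
\end{itemize}
Let $j=i+\delta$. In $\Imc_j$, the element $x$ has an $\mn{m}$-successor $z$ in $\mn{M}_\lambda$. The edge $(a_j,a)$, the path from $a$ to $x$, and the edge $(x,z)$ together form an $\mn{s}$-path in $\Imc_j$. Thus $\mn{r}(a_j,z)$, $\mn{e}(x,z)$ and $\mn{M}_\lambda(z)$ hold in $\Imc_j$, and by rigidity they hold in $\Imc_i$. Since $\mn{K}_\delta(a_j)\in\Amc_i$, we get $z\in\mn{V}_\delta^{\Imc_i}$, which proves ($\star$).

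Say that $x$ \emph{represents} a configuration $w$ if $x$ is reachable and $x\in\mn{C}_{w_i}^{\Imc_i}$ for all $0\leq i\leq n$. Then $a$ represents $w^\varepsilon$. Suppose that $x$ represents $w^v$. By \eqref{ax:succ} at timepoint $0$, it has a $\mn{g}_d$-successor $y$, which is a $\mn{g}_d$-successor at all timepoints. This $y$ represents $w^{vd}$: for positions $0$ and $n$ use \eqref{ax:succ}, and for the other positions use ($\star$) and \eqref{ax:step}. Now \eqref{ax:acc}--\eqref{ax:univ}, applied at the timepoint equal to the head position, and the rigidity of $\mn{Acc}$ show by induction on the definition of acceptance that every element representing an accepting $w^v$ belongs to $\mn{Acc}$. In particular, $a$ does.

\smallskip\noindent($\Rightarrow$)
Suppose that $w^\varepsilon$ is not accepting. We define $\Imc_0,\dots,\Imc_n$ and let $\Imc_i=\Imc_n$ for $i>n$. Write $W=\{0,1\}^*$. The domain is the disjoint union of $W$, $W\times\{0,\dots,n\}$ and $\{a_0,\dots,a_n\}$, and $a$ denotes $\varepsilon$. Put
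\begin{equation}\label{eq:tree}
\mn{g}_d^{\Imc_i}=\{(v,vd)\mid v\in W\},\quad
\mn{C}_\lambda^{\Imc_i}=\{v\in W\mid w_i^v=\lambda\},\quad
\mn{Acc}^{\Imc_i}=\{v\in W\mid w^v\text{ accepting}\},
\end{equation}
and, with $v$ ranging over $W$ and $j$ over $\{0,\dots,n\}$,
\begin{gather*}
\mn{e}^{\Imc_i}=\{(v,(v,j))\},\qquad
\mn{m}^{\Imc_i}=\{(v,(v,i))\},\qquad
\mn{M}_\lambda^{\Imc_i}=\{(v,j)\mid w_j^v=\lambda\},\\
\mn{s}^{\Imc_i}=\bigl(\mn{g}_0^{\Imc_i}\cup\mn{g}_1^{\Imc_i}\cup\mn{m}^{\Imc_i}\cup\{(a_i,\varepsilon)\}\bigr)^+,\qquad
\mn{r}^{\Imc_i}=\bigcup_{j}\mn{s}^{\Imc_j}.
\end{gather*}
If $0\leq i+\delta\leq n$, let $\mn{K}_\delta^{\Imc_i}=\{a_{i+\delta}\}$ and $\mn{V}_\delta^{\Imc_i}=W\cup(W\times\{i+\delta\})$. Otherwise, let both be empty.

This sequence is coherent and satisfies the ABoxes. Among $\Imc_0,\dots,\Imc_n$, only $\Imc_j$ has an $\mn{s}$-edge leaving $a_j$, so the $\mn{r}$-successors of $a_j$ are exactly the elements of $W\cup(W\times\{j\})$. Hence $\mn{K}_\delta\sqsubseteq\forall\mn{r}.\mn{V}_\delta$ holds, and the other axioms in \eqref{ax:channel} hold by construction. We also have:
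\begin{itemize}
\item[($\star\star$)] If $i\leq n$ and $v\in W\cap\mathit{Nb}_{\delta,\lambda}^{\Imc_i}$, then $0\leq i+\delta\leq n$ and $w^v_{i+\delta}=\lambda$.
\end{itemize}
So if $v$ satisfies the left-hand side of \eqref{ax:step} in $\Imc_i$, then $0<i<n$ and $(\kappa,\lambda,\mu)=(w^v_{i-1},w^v_i,w^v_{i+1})$. Hence \eqref{ax:step} holds. Axioms \eqref{ax:succ} and \eqref{ax:acc}--\eqref{ax:univ} follow directly from \eqref{eq:tree}. We have thus obtained a model in which $\mn{Acc}(a)$ is false.
\end{proof}

\PropRBox*
\begin{proof}
The upper bounds are Proposition~\ref{prop:safe} and (K2). Hardness for \conp follows from (K1), using names that do not occur in $\Rmc$. It remains to prove \exptime-hardness when $\Rmc$ is not safe. In that case, fix a rigid role $R$ and a flexible $T\in\Tr(R)$. If $\Rmc$ has no inverse roles, we can take both to be role names, and the ontology below is then in \dl{SHO}.

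We modify the proof of Proposition~\ref{prop:sh}, taking all its names to be fresh for $\Rmc$. Replace \eqref{ax:channel} by $\Rmc$ and the axioms $\mn{C}_\lambda\sqsubseteq\exists T.\{o_\lambda\}$ for $\lambda\in\Lambda$. Keep \eqref{ax:succ}--\eqref{ax:univ}, where $\mathit{Nb}_{\delta,\lambda}$ now abbreviates $\exists R.\mn{K}_{\delta,\lambda}$ for flexible concept names $\mn{K}_{\delta,\lambda}$. Let
\[
\Amc_i=\{\mn{C}_{w_i^\varepsilon}(a)\}\cup\{T(o_\lambda,a_{i,\lambda})\mid\lambda\in\Lambda\}\cup\{\mn{K}_{\delta,\lambda}(a_{i+\delta,\lambda})\mid\lambda\in\Lambda,\ 0\leq i+\delta\leq n\}.
\]
Property ($\star$) still holds. Indeed, if $x\in\mn{C}_\lambda^{\Imc_j}$ with $j=i+\delta$, then $x,o_\lambda,a_{j,\lambda}$ is a $T$-path in $\Imc_j$. So $R(x,a_{j,\lambda})$ holds in $\Imc_j$, hence in $\Imc_i$, where $\mn{K}_{\delta,\lambda}(a_{j,\lambda})$ is asserted. As before, $\mn{Acc}(a)$ is entailed if $w^\varepsilon$ is accepting.

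For the converse, we again define $\Imc_0,\dots,\Imc_n$ and repeat $\Imc_n$ forever. The domain $\Delta$ consists of $W$ and the individuals $o_\lambda$ and $a_{j,\lambda}$, and $a$ denotes $\varepsilon$. We use \eqref{eq:tree}, and let $\mn{K}_{\delta,\lambda}$ hold exactly where it is asserted. It remains to interpret the roles of $\Rmc$ coherently, so that $\Rmc$, the required $T$-edges and ($\star\star$) all hold.

For $0\leq i\leq n$, let $E_i$ relate two elements if, for some $\lambda$, both belong to
\[
\{v\in W\mid w_i^v=\lambda\}\cup\{o_\lambda,a_{i,\lambda}\}.
\]
These sets are disjoint for different $\lambda$, so $E_i$ is symmetric and transitive. Consider the increasing chain of symmetric relations
\[
Y_{0,i}=\emptyset,\qquad Y_{1,i}=E_i,\qquad Y_{2,i}=E_0\cup\dots\cup E_n,\qquad Y_{3,i}=\Delta\times\Delta.
\]
Only $Y_{1,i}$ depends on $i$, and only $Y_{2,i}$ can fail to be transitive. Assign to every role $S$ over the role names of $\Rmc$ a level:
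\[
\lev(S)=\begin{cases}
0&\text{if $T$ is not a subrole of $S$},\\
1&\text{if }S\approx T,\\
3&\text{if }T\sub S'\sub S\text{ for some transitive }S'\not\approx T,\\
2&\text{otherwise.}
\end{cases}
\]
The level is monotone with respect to $\sub$. No transitive role has level $2$. No rigid role has level $1$, since $T$ is flexible. Moreover, $\lev(R)=2$, because $T$ is a maximal transitive subrole of $R$.

\smallskip\noindent\emph{Case 1: $T\approx T^-$.} Then $\lev(S)=\lev(S^-)$ for every $S$, and we put $S^{\Imc_i}=Y_{\lev(S),i}$. By the remarks above, this respects inverses, role inclusions, transitivity and rigidity.

\smallskip\noindent\emph{Case 2: $T\not\approx T^-$.} Give rank $0$ to the elements of $W$, rank $1$ to the $o_\lambda$, and rank $2$ to the $a_{j,\lambda}$. Write $x\prec y$ if $x$ has smaller rank than $y$. Call $S$ \emph{full} if it has a transitive subrole $S'$ with $T\sub S'$ and $T^-\sub S'$. The full roles are closed under inverses and superroles. The role $R$ is not full: otherwise $S'\approx T$ by maximality, so $T^-\sub T$, and hence $T\approx T^-$. Put $S^{\Imc_i}=\Delta\times\Delta$ if $S$ is full, and otherwise
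\[
S^{\Imc_i}=(Y_{\lev(S),i}\cap{\prec})\ \cup\ (Y_{\lev(S^-),i}\cap{\succ}).
\]
This respects inverses, role inclusions and rigidity. If $S$ is transitive and not full, then one of $\lev(S)$ and $\lev(S^-)$ is $0$, and neither is $2$. So $S^{\Imc_i}$ is the intersection of two transitive relations, and is transitive.

\smallskip
In both cases, $T^{\Imc_i}$ contains the pairs $(o_\lambda,a_{i,\lambda})$ and the pairs $(v,o_\lambda)$ with $w_i^v=\lambda$, as required. If $v\in W$ and $(v,a_{j,\lambda})\in R^{\Imc_i}$, then this pair lies in $Y_{2,i}$. Since $a_{j,\lambda}$ occurs only in $E_j$, it follows that $w_j^v=\lambda$, which gives ($\star\star$). As before, we obtain a model in which $\mn{Acc}(a)$ is false if $w^\varepsilon$ is not accepting.
\end{proof}

\PropOIF*
\begin{proof}
\emph{Upper bound.}
By Lemma~\ref{lem:reduction}, it suffices to show that joint satisfiability is in \nexptime when all $q_j$ are assertions. We use the renaming technique of \citet{BGL12}. With nominals, assertions and their negations can be written as concept inclusions; for example, $\neg r(a,b)$ becomes $\{a\}\sqsubseteq\forall r.\neg\{b\}$. For each $i$, take $\Omc$, $\Amc_i$ and the conjuncts of $\chi_{X_i}$, and replace every flexible name by a fresh copy indexed by $i$. Take the union over all $i$, and add $\{a\}\sqsubseteq\neg\{b\}$ for all distinct individual names $a,b$ that occur. The result has polynomial size, and its models correspond to the solutions. Erasing the indices maps a transitive subrole of a role to a transitive subrole of the original role, so the roles in number restrictions remain simple. Hence (K3) applies.

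\smallskip\noindent\emph{Lower bound.}
A \emph{domino system} consists of a finite set $\Theta$ of tiles and relations $H_1,H_2\subseteq\Theta\times\Theta$. A \emph{tiling} of a torus $\mathbb{Z}_l\times\mathbb{Z}_l$ is a map $\theta$ from the torus to $\Theta$ such that $(\theta(x),\theta(x+e_z))\in H_z$ for all $x$ and all $z\in\{1,2\}$, where $e_1=(1,0)$ and $e_2=(0,1)$. There is a fixed domino system for which the following problem is \nexptime-hard: given $t_0\cdots t_{n-2}\in\Theta^{n-1}$, decide whether $\mathbb{Z}_{2^n}\times\mathbb{Z}_{2^n}$ has a tiling with $\theta(j,0)=t_j$ for all $j\leq n-2$. This is Corollary~3.3 of \citet{Tobies00}, derived from Theorem~6.1.2 of \citet{BGG97}. Tilings can be translated, so the initial word may equally well start at any other point.

The rigid names are $\mn{h}_z$, $\mn{c}_z$ and $\mn{Tile}_t$, for $z\in\{1,2\}$ and $t\in\Theta$. We write $[A]$ for $\exists\mn{p}.A$, and $\mathit{Inc}_z$ for $\mn{B}_z\leftrightarrow\neg\exists\mn{c}_z.\mn{Prev}$. The ontology has the following axioms, where $\{z,z'\}=\{1,2\}$:
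\begin{gather}
\top\sqsubseteq\exists\mn{p}.\{o\},\qquad \mn{Now}\sqsubseteq\exists\mn{u}_0.\{o\},\qquad \mn{Prev}\sqsubseteq\exists\mn{u}_1.\{o\},\qquad \top\sqsubseteq\exists\mn{h}_z.\top,\label{t:exist}\\
\top\sqsubseteq({\leq}1\,S.\top)\quad\text{for }S\in\{\mn{u}_0^-,\mn{u}_1^-,\mn{h}_1^-,\mn{h}_2^-\},\label{t:func}\\
{[\mn{First}]}\sqsubseteq\exists\mn{c}_z.\mn{Now},\qquad [\mn{Bit}]\sqsubseteq\bigl(\exists\mn{c}_z.\mn{Now}\leftrightarrow(\mn{B}_z\sqcap\exists\mn{c}_z.\mn{Prev})\bigr),\label{t:carry}\\
{[\mn{Bit}]}\sqcap\mathit{Inc}_z\sqsubseteq\forall\mn{h}_z.\mn{B}_z,\qquad [\mn{Bit}]\sqcap\neg\mathit{Inc}_z\sqsubseteq\forall\mn{h}_z.\neg\mn{B}_z,\label{t:inc}\\
{[\mn{Bit}]}\sqcap\mn{B}_{z'}\sqsubseteq\forall\mn{h}_z.\mn{B}_{z'},\qquad [\mn{Bit}]\sqcap\neg\mn{B}_{z'}\sqsubseteq\forall\mn{h}_z.\neg\mn{B}_{z'},\label{t:keep}\\
{[\mn{Last}]}\sqcap\exists\mn{c}_1.\mn{Now}\sqcap\exists\mn{c}_2.\mn{Now}\sqsubseteq\{o\},\label{t:corner}\\
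\top\sqsubseteq\bigsqcup_{t\in\Theta}\mn{Tile}_t,\qquad \mn{Tile}_t\sqcap\exists\mn{h}_z.\mn{Tile}_{t'}\sqsubseteq\bot\quad\text{for }(t,t')\notin H_z.\label{t:tile}
\end{gather}
The data uses individual names $a_0=o,a_1,\dots,a_n$:
\begin{align*}
\Amc_0&=\{\mn{First}(o),\mn{Now}(a_0)\}\cup\{\mn{Tile}_{t_j}(a_j),\ \mn{h}_1(a_j,a_{j+1})\mid0\leq j\leq n-2\},\\
\Amc_i&=\{\mn{Bit}(o),\mn{Now}(a_i),\mn{Prev}(a_{i-1})\}\qquad(1\leq i<n),\\
\Amc_n&=\{\mn{Bit}(o),\mn{Now}(a_n),\mn{Prev}(a_{n-1}),\mn{Last}(o)\}.
\end{align*}
The query is $\mn{Goal}(o)$ for a fresh concept name $\mn{Goal}$, so it is entailed iff the TKB has no model. We show that the TKB has a model iff the required tiling exists.

\smallskip\noindent($\Rightarrow$)
Take a model with domain $\Delta$. By \eqref{t:exist}, $[A]$ holds everywhere in $\Imc_i$ whenever $A(o)\in\Amc_i$. By \eqref{t:exist} and \eqref{t:func}, $\mn{Now}^{\Imc_i}=\{a_i\}$ for $0\leq i\leq n$, and $\mn{Prev}^{\Imc_i}=\{a_{i-1}\}$ for $1\leq i\leq n$. For $x\in\Delta$, let $\pi(x)=(\pi_1(x),\pi_2(x))$, where
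\[
\pi_z(x)=\sum\{2^{i-1}\mid1\leq i\leq n,\ x\in\mn{B}_z^{\Imc_i}\}.
\]
Since $\mn{c}_z$ is rigid, induction on $i$ using \eqref{t:carry} shows, for $0\leq i\leq n$, that $\mn{c}_z(x,a_i)$ holds iff the $i$ lowest bits of $\pi_z(x)$ are all $1$. So at timepoint $i\in[1,n]$, the concept $\exists\mn{c}_z.\mn{Prev}$ gives the carry into the $i$th lowest bit, and $\mathit{Inc}_z$ gives that bit of $\pi_z(x)+1$. By \eqref{t:inc} and \eqref{t:keep}, $\mn{h}_z(x,y)$ implies $\pi(y)=\pi(x)+e_z$ modulo $2^n$.

We now argue as in \citet{Tobies00} that $\pi$ is a bijection onto the torus. It is surjective because every element has an $\mn{h}_1$- and an $\mn{h}_2$-successor. For injectivity, suppose that $\pi(x)=\pi(x')$, and use downward induction on the sum of the two coordinates, read as integers in $[0,2^n-1]$. If both are $2^n-1$, then $x=x'=o$ by \eqref{t:corner} at timepoint $n$. Otherwise, choose $z$ with $\pi_z(x)<2^n-1$, and choose $\mn{h}_z$-successors $y$ of $x$ and $y'$ of $x'$. Then $y=y'$ by the induction hypothesis, and $x=x'$ by \eqref{t:func}.

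It follows that $\mn{h}_z(x,y)$ holds iff $\pi(y)=\pi(x)+e_z$. For each $x$, choose a tile $t$ such that $\mn{Tile}_t(x)$ holds, taking $t_j$ for $a_j$ when $j\leq n-2$. By \eqref{t:tile}, this is a tiling, and it has the initial word starting at $\pi(o)$.

\smallskip\noindent($\Leftarrow$)
Translate the tiling so that the initial word starts at $(2^n-1,2^n-1)$. Take the torus as the domain, let $o$ denote this point, and let $a_j=o+j e_1$. These elements are distinct because $n<2^n$. Interpret $\mn{Tile}_t$ according to the tiling, $\mn{h}_z$ as translation by $e_z$, and $\mn{p}$ as the set of all pairs $(x,o)$. Let $\mn{c}_z$ consist of the pairs $(x,a_i)$ such that $0\leq i\leq n$ and the $i$ lowest bits of the $z$th coordinate of $x$ are all $1$.

At timepoint $i\leq n$, let $\mn{First}$, $\mn{Bit}$, $\mn{Last}$, $\mn{Now}$ and $\mn{Prev}$ hold exactly where they are asserted, and put $\mn{u}_0^{\Imc_i}=\mn{Now}^{\Imc_i}\times\{o\}$ and $\mn{u}_1^{\Imc_i}=\mn{Prev}^{\Imc_i}\times\{o\}$. Let $\mn{B}_z^{\Imc_0}=\emptyset$, and for $1\leq i\leq n$, let $\mn{B}_z^{\Imc_i}$ contain the points whose $z$th coordinate has $i$th lowest bit $1$. Finally, let $\Imc_i=\Imc_n$ for $i>n$. This sequence is coherent and satisfies the ABoxes. Axioms \eqref{t:exist}, \eqref{t:func} and \eqref{t:corner} hold by construction, \eqref{t:carry}--\eqref{t:keep} are the rules for incrementing one coordinate in binary, and \eqref{t:tile} holds because we started from a tiling.
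\end{proof}

\ThmMain*
\begin{proof}
In case 1, $\Lmc$ is contained in \dl{SHIQ}, \dl{SHOQ} or \dl{SHOI}. It lacks transitivity axioms or role inclusions, so all its ontologies are safe. The claim follows from Proposition~\ref{prop:safe} and (K1). Case 3 is Proposition~\ref{prop:oif}.

In case 2, the lower bound is Proposition~\ref{prop:sh}, and (K2) gives the upper bound for sequences of ABoxes. For interval-annotated data, we can enumerate all runs of the procedure of Lemma~\ref{lem:reduction} in exponential time, so it suffices to show that joint satisfiability is in \exptime. Take fresh flexible concept names $\mn{Flag}_X$, add the trivial axioms $\mn{Flag}_X\sqsubseteq\top$ to $\Omc$, and consider the fixed TCQ
\[
\varphi'=\neg\,\Box^-\bigwedge_{X\subseteq\{1,\dots,m\}}\bigl((\exists x\,\mn{Flag}_X(x))\to\chi_X\bigr),
\]
where $\Box^-$ means `now and at all earlier timepoints'. Given $(\Amc_i,X_i)_{1\leq i\leq N}$, let $b$ be an individual name that occurs in $\Omc$, $\varphi$ or the ABoxes, or any name if there is none. Form the TKB whose ABox at timepoint $i-1$ is $\Amc_i\cup\{\mn{Flag}_{X_i}(b)\}$. If a model of this TKB falsifies $\varphi'$ at timepoint $N-1$, its first $N$ members form a solution. Conversely, a solution yields such a model: let the flags hold exactly where they are asserted, and repeat the last interpretation forever. By (K2), joint satisfiability is therefore in \exptime.
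\end{proof}

\end{document}
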